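\documentclass[11pt]{amsart}
\usepackage[margin=2.75cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aaff}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\VZ}{\mathcal{V\!Z}}
\newcommand{\tVZ}{\widetilde{\mathcal{V\!Z}}}
\newcommand{\Hc}{\mathcal H^{\circ}}
\newcommand{\Hg}{\mathcal H^{\mathrm{gen}}}
\newcommand{\Mc}{\mathcal M^{\circ}}
\newcommand{\MLog}{\overline{\mathcal M}^{\mathrm{log}}}
\newcommand{\oC}{\overline C}
\newcommand{\oL}{\overline L}
\newcommand{\Tl}{T^{\mathrm{log}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\gp}{\mathrm{gp}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
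\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\title[Curve counting in genus two]{Curve counting in genus two:\\ double covers {\it \&} relative geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a logarithmically smooth modular compactification of the space of genus two curves in $\PP^m$ with prescribed tangency to a hyperplane, for all contact orders and all degrees $d\geq 3$. It desingularises the principal component of the space of logarithmic stable maps, extending a genus one theorem of Battistella--Nabijou--Ranganathan. The construction applies to hyperelliptic curves of every genus, and defines their reduced relative Gromov--Witten invariants for very ample pairs. Each boundary point determines an unobstructed map from a Gorenstein curve. For $m\geq2$ and $d>2g-2$, we show that no compactification with this property exists for general curves of genus $g\geq3$.
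\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent Maps of large degree from smooth curves to projective space, with prescribed tangency to a hyperplane, form a smooth moduli space. In genus zero, logarithmic stable maps compactify it toroidally. In positive genus its closure is only one component of the space of logarithmic stable maps, and is badly singular. A modular desingularisation of this principal component is the geometric basis for a \textbf{reduced relative} Gromov--Witten theory.

In genus one the absolute problem was solved by Vakil--Zinger and by Ranganathan--Santos-Parker--Wise \cite{VZ,RSPW}. The relative problem was solved by Battistella--Nabijou--Ranganathan \cite[Theorem~A]{BNR}, and further genus one targets are treated in \cite{RSPW2,Zheng}. In genus two the absolute problem was solved by Hu--Li--Niu and by Battistella--Carocci \cite{HLN,BC}. The latter authors propose the relative problem as a next step. We solve it here, together with its analogue for hyperelliptic curves of any genus.

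\subsection{Results}
Fix $g\geq2$, a hyperplane $H\subset\PP^m$ with $m\geq1$, and contact orders $\alpha\in\Z_{\geq0}^n$ with sum $d$. Let $\Mc_{g,\alpha}(\PP^m|H,d)$ be the stack of maps $f$ from smooth pointed curves $(C,x_1,\ldots,x_n)$ of genus $g$ with $f^\star H=\sum\alpha_ix_i$. Let
\[
\Hc_{g,\alpha}(\PP^m|H,d)\subseteq\Mc_{g,\alpha}(\PP^m|H,d)
\]
be the locus where $C$ is hyperelliptic and $H^1(C,f^\star\OO(1))=0$. The vanishing is automatic if $d>2g-2$, or if $f$ does not factor through the hyperelliptic quotient. In particular \emph{the two stacks coincide when $g=2$ and $d\geq3$}.

\begin{mainthm}\label{thmA}
For $d\geq g+1$ there is a proper, logarithmically smooth Deligne--Mumford stack $\VZ_{g,\alpha}(\PP^m|H,d)$ of dimension $2g-1+n+m(d+1-g)$ with the following properties.
\begin{enumerate}
\item It contains $\Hc_{g,\alpha}(\PP^m|H,d)$ as a dense open substack, and the inclusion of this locus in the space of logarithmic stable maps extends to a morphism
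\[
\VZ_{g,\alpha}(\PP^m|H,d)\to\MLog_{g,\alpha}(\PP^m|H,d).
\]
\item A root stack of it along the boundary represents an explicit moduli problem (Definition~\ref{def:maps}), and carries a universal diagram
\[
C\longrightarrow\oC\xrightarrow{\ \bar f\ }\PP^m.
\]
Here $C$ is nodal, the composite is a logarithmic map, $\oC$ is a flat family of Gorenstein curves of arithmetic genus $g$, and $H^1(\oC,\bar f^\star\OO(1))=0$ on every fibre.
\end{enumerate}
In genus two this is a compactification of the whole of $\Mc_{2,\alpha}(\PP^m|H,d)$, of the expected dimension, for every $m$, every $\alpha$ and every $d\geq3$.
\end{mainthm}

The logarithmic tangent bundle of $(\PP^m,H)$ is $\OO(1)^{\oplus m}$, so the vanishing in (2) says that $\bar f$ is unobstructed. It implies that no subcurve of positive genus is contracted, which is the form the condition takes in \cite{BNR}. The range of degrees is optimal. For $d\leq g$ the locus $\Hc_{g,\alpha}$ is empty. For $g=d=2$ the maps are double covers of lines, and the dimension of $\Mc_{2,\alpha}$ exceeds the expected one by $m-1$.

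There is a rubber variant (Theorem~\ref{thm:rubber}), and there is a virtual theory for other targets.

\begin{mainthm}\label{thmB}
Let $Y$ be a smooth very ample divisor in a smooth projective variety $X$, and let $\beta$ be a curve class with $Y\cdot\beta=d\geq g+1$. The corresponding moduli stack $\tVZ_{g,\alpha}(X|Y,\beta)$ is proper and Deligne--Mumford, with a virtual class of dimension
\[
2g-1+n+(1-g)\dim X-(K_X+Y)\cdot\beta.
\]
If $X'\in|aY|$ is smooth and transverse to $Y$, the virtual classes for $(X',X'\cap Y)$ are obtained from those for $(X,Y)$ by capping with the Euler class of the vector bundle with fibre $H^0(\oC,\bar f^\star\OO(aY))$.
\end{mainthm}

One would like Theorem~\ref{thmA} for all curves of genus $g$ in the range $d>2g-2$, where $\Mc_{g,\alpha}$ is smooth of the expected dimension. This is false, whatever singularities are allowed on $\oC$. Consider a map $f\colon C_K\to\PP^m$ over the fraction field of a discrete valuation ring. An \textbf{unobstructed limit} of $f$ is a flat proper model of $C_K$, over some extension of the ring, to which $f$ extends and on whose special fibre the pullback of $\OO(1)$ has vanishing $H^1$.

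\begin{mainthm}\label{thmC}
Let $g\geq3$ and let $\alpha$ be arbitrary.
\begin{enumerate}
\item If $m\geq2$ and $d>2g-2$, every dense open substack of $\Mc_{g,\alpha}(\PP^m|H,d)$ contains a one-parameter family with no unobstructed limit.
\item If $m\geq3$ and $d\geq3g-2$, every non-hyperelliptic pointed curve is the constant source of a one-parameter family in $\Mc_{g,\alpha}(\PP^m|H,d)$ with no unobstructed limit.
\end{enumerate}
\end{mainthm}

Thus two is the largest genus in which the statement of Theorem~\ref{thmA} holds for all curves. In higher genus, the hyperelliptic curves are the only ones for which it can hold for all $m$ and $d$.

\subsection{Context and techniques}
The constructions of \cite{RSPW,BNR,BC} blow up a space of maps logarithmically, contract special subcurves to Gorenstein singularities, and impose a factorisation condition. The relative problem has an additional obstruction, the double ramification condition on subcurves contracted into $H$. In genus one this is a single equation, which \cite{BNR} controls with a second elliptic singularity. In genus $g$ there are $g$ equations, and they degenerate at different rates.

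We work instead on the rational curve beneath the double cover. The idea of regarding a hyperelliptic curve as a rational curve in a Hilbert scheme of two points is Graber's \cite{Graber}; see also \cite{Wise}. Gorenstein double covers, including non-reduced ones, are used in \cite{BC,BB}. In the relative problem the two points lie on a line with a distinguished point at infinity. Such pairs have a normal crossings compactification $Q$, on which the affine group generates the logarithmic tangent bundle everywhere except along one rational curve. The one missing direction is supplied by deforming the source, as it is for admissible covers \cite{HM}. This gives Theorem~\ref{thm:rational}, which takes the place of an analysis of the double ramification equations.

The curve $\oC$ is selected by a complete linear series, and our moduli space is open in a vector bundle over a stack of such curves. To recover the whole of $\Hc_{g,\alpha}$ as an open substack we remove some roots, using the toroidal coarsenings of Abramovich--Temkin--W{\l}odarczyk \cite{ATW}.

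\subsection{Future directions}
We do not prove an analogue of the recursion in \cite[Theorem~B]{BNR}. That would require splitting formulas for the boundary divisors of our space. For non-hyperelliptic curves, Theorem~\ref{thmC} excludes compactifications by unobstructed maps, but says nothing about modular desingularisations of other kinds.

\section{Construction and logarithmic smoothness}

\subsection{Logarithmic background}
We work over $\CC$, with fine and saturated logarithmic structures. The \textbf{interior} of a logarithmic stack is the locus where its logarithmic structure is trivial. We use three standard facts.
\begin{enumerate}
\item[(L1)] Let $S$ be logarithmically smooth over $\CC$, or over a discrete valuation ring with its standard logarithmic structure. Then $S$ is normal, its interior is dense, and $M_S$ consists of the functions invertible on the interior \cite{Kato}. Hence a morphism from $S$ to a logarithmically smooth stack is logarithmic, in a unique way, as soon as it takes interior to interior.
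\item[(L2)] A pointed nodal curve over such an $S$ which is smooth over the interior is a logarithmic curve. This is (L1) applied to the stack of prestable curves.
\item[(L3)] Logarithmic stable maps to a projective simple normal crossings pair, with fixed genus, class and contact orders, are represented by a proper Deligne--Mumford stack with logarithmic structure \cite{Chen,AC,GS}.
\end{enumerate}
A \textbf{root stack} is a morphism given locally by enlarging the lattice of a chart with finite index \cite{BV}. It is proper, bijective, logarithmically \'etale, and an isomorphism on interiors.

Until \S\ref{sec:sharp} we assume $d\geq g+1$. We usually drop the discrete data from the notation, and we put
\[
e=2g-1+n+m(d+1-g).
\]

\subsection{Maps from smooth curves}\label{ss:smooth}
Let $H$ be the first coordinate hyperplane. A point of $\Mc$ consists of a smooth pointed curve and sections $f_1,\ldots,f_m$ of $L=\OO(\sum\alpha_ix_i)$ which, together with the canonical section $s$, generate $L$. Let $\mathcal H_{g,n}$ be the stack of smooth pointed hyperelliptic curves. Then $\Hc$ is open in the vector bundle with fibre $H^0(L)^{\oplus m}$ over the locus in $\mathcal H_{g,n}$ where $H^1(L)=0$.

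Write $\phi\colon C\to\PP^1$ for the double cover. Let $\Hg\subseteq\Hc$ be the open locus where no $x_i$ is a Weierstrass point and no two are conjugate. If the $x_i$ are in this position and $B$ is an effective divisor supported on them, then $H^0(\omega_C(-B))$ is the space of binary forms of degree $g-1$ vanishing on $\phi_\star B$. So $L$, and $L(-x_i)$ for $\alpha_i>0$, are nonspecial, and $L$ is globally generated. It follows that $\Hg$ is non-empty. Thus $\Hc$ is irreducible of dimension $e$, is smooth over $\mathcal H_{g,n}$, and contains $\Hg$ as a dense open substack.

\subsection{Pairs of points on a pointed line}
Let $G$ be the two-dimensional group of automorphisms of $(\PP^1,\infty)$, with Lie algebra $\mathfrak g$. It acts with a dense orbit on the plane of effective divisors of degree two on $\PP^1$. The double points form a conic in this plane, and the divisors containing $\infty$ form the tangent line to the conic at $2\infty$.

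Blow up the point of tangency. Then blow up the common point of the exceptional curve and the strict transforms of the conic and the line. Call the resulting $G$-surface $Q$. Let $\Delta,\Lambda,D_1\subset Q$ be the strict transforms of the conic, the line and the first exceptional curve, and let $D$ be the second exceptional curve. The curves $\Delta,\Lambda,D_1$ are disjoint, and each meets $D$ transversally in one point. We give $Q$ the logarithmic structure of $\partial Q=\Delta+\Lambda+D_1+D$, and $D$ that of these three points. The conic and the line pull back to
\begin{equation}\label{eq:pullbacks}
\Delta+D_1+2D\qquad\text{and}\qquad\Lambda+D_1+2D.
\end{equation}

\begin{lemma}\label{lem:Q}
The action of $G$ and restriction to $D$ give an exact sequence
\[
\mathfrak g\otimes\OO_Q\to\Tl_Q\to\Tl_D\to0.
\]
\end{lemma}

\begin{proof}
The second map is surjective. The connected group $G$ fixes three points of $D$, so it acts trivially on $D$ and the composite is zero.

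The conic and the line form an anticanonical divisor of the plane, and the relative canonical divisor of $Q$ is $D_1+2D$. By \eqref{eq:pullbacks} we have $K_Q+\partial Q\sim-D$. The determinant of the first map is therefore a section of $\OO(D)$. It is nonzero since there is a dense orbit. As $D$ is exceptional, its zero divisor is exactly $D$. A two-by-two matrix whose determinant cuts out a smooth curve has an invertible entry at each point, so the cokernel of the first map is a line bundle on $D$. Its surjection onto $\Tl_D$ is then an isomorphism.
\end{proof}

Let $E$ be a rank two bundle on a scheme $P$, and let $N\subset E$ be a line subbundle. The bundle $\PP(E)$ of line quotients has a section $h$, the zero locus of $N\to\OO(1)$. Its structure group thereby reduces to $G$, and we write $Q(E,N)\to P$ for the associated bundle with fibre $Q$. We keep the names $\Delta,\Lambda,D_1,D$ for its boundary divisors.

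A section $F$ of $Q(E,N)$ determines a relative Cartier divisor $\oC\subset\PP(E)$, and the projection $\phi\colon\oC\to P$ is finite and flat of degree two. Let $\oL$ be the restriction of $\OO(1)$ to $\oC$. Since $\OO(1)(-\oC)$ has degree $-1$ on the fibres,
\begin{equation}\label{eq:push}
\phi_\star\oL=E.
\end{equation}
By \eqref{eq:pullbacks}, the cover is locally $y^2=b$, where $b$ is the pullback under $F$ of an equation of $\Delta+D_1+2D$. Similarly $\oC\cap h$ is cut out of $h\cong P$ by the pullback of an equation of $\Lambda+D_1+2D$.

\subsection{Rational curves: unobstructedness}
For $r\geq2$ let $\Fl$ be the flag variety of rank two quotients $\CC^r\to\mathcal E$ with a line $\mathcal N\subset\mathcal E$. Put
\[
V_r=Q(\mathcal E,\mathcal N).
\]
This is a projective simple normal crossings pair with an action of $\GL_r$. As $G$ acts trivially on $D$, the corresponding divisor of $V_r$ is $\Fl\times D$. Let $u\colon\Fl\times D\to D$ be the projection. The group $\GL_r$ is transitive on $\Fl$, and the stabiliser of a flag surjects onto $G$. Lemma~\ref{lem:Q} therefore gives an exact sequence
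\begin{equation}\label{eq:V}
\mathfrak{gl}_r\otimes\OO_{V_r}\to\Tl_{V_r}\to u^\star\Tl_D\to0.
\end{equation}

\begin{thm}\label{thm:rational}
For every curve class and all contact orders, the stack of genus zero logarithmic stable maps to $V_r$ is logarithmically smooth.
\end{thm}

\begin{proof}
It suffices to lift families along strict small extensions of Artin local logarithmic schemes \cite{Olsson}. Let $F\colon P\to V_r$ be the closed fibre, and let $\Tl_P$ be the relative logarithmic tangent bundle of $P$. Lifts of the logarithmic curve exist, and form a torsor under $H^1(\Tl_P)$. For each of them the obstruction to lifting the map lies in $H^1(F^\star\Tl_{V_r})$. Changing the lift of the curve changes the obstruction by the image under $dF$ of the difference. So it is enough to show that
\[
H^1(P,\coker dF)=0.
\]

Let $\mathcal F$ be the quotient of $\coker dF$ by the image of $\mathfrak{gl}_r\otimes\OO_P$. Since $P$ has genus zero, this image has no $H^1$, and we are reduced to $H^1(P,\mathcal F)=0$. By \eqref{eq:V},
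\[
\mathcal F=\coker\big(\Tl_P\to(uF)^\star\Tl_D\big),
\]
where the target is a line bundle on the closed subscheme $F^{-1}(\Fl\times D)$.

Let $P'\subseteq P$ be the reduced union of the components contained in the support of $\mathcal F$. Each of them maps into $\Fl\times D$. Suppose that $uF$ were non-constant on one of them. Its general point would map to the interior of $D$. At such a point the displayed arrow is the ordinary derivative of $uF$, which is nonzero in characteristic zero. So $\mathcal F$ would vanish there, a contradiction.

Hence $uF$ is locally constant on $P'$, and $\mathcal F|_{P'}$ is a quotient of $\OO_{P'}$. As $P'$ is a disjoint union of trees of rational curves, $H^1(\mathcal F|_{P'})=0$. The kernel of $\mathcal F\to\mathcal F|_{P'}$ has finite support because $P$ is reduced. Therefore $H^1(\mathcal F)=0$.
\end{proof}

\subsection{Relative geometry: models}
Let $P$ be a prestable genus zero curve with ordered markings $p_1,\ldots,p_n$ and unordered markings $w_1,\ldots,w_{2g+2}$. We shall twist by a line bundle of degree one, chosen as follows. Forget $p_2,\ldots,p_n$, and let $P\to P^\flat$ be the contraction to Hassett's stable model for the weights $1/3$ on $p_1$ and $2/3$ on each $w_j$ \cite{Hassett}. On $P^\flat$ the markings are smooth points, the $w_j$ are distinct, and $p_1$ may coincide with one of them. We write
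\[
A=\OO_{P^\flat}(p_1)
\]
and use the same letter for all its pullbacks. This construction commutes with base change. On each fibre, $A$ is globally generated and $H^1(P,A^{-1})=0$.

From now on put $r=d-g+3$ and $V=V_r$.

\begin{definition}\label{def:model}
A \textbf{model} over a logarithmic scheme $S$ consists of:
\begin{enumerate}
\item a genus zero logarithmic curve $\pi\colon P\to S$, marked as above;
\item a rank two bundle $E$ on $P$ of degree $d-g-1$, with a line subbundle $N$ of degree $0$;
\item a logarithmic section $F$ of $Q(E,N)$, with contact order $1$ along $\Delta$ at each $w_j$, contact order $\alpha_i$ along $\Lambda$ at $p_i$, and all other contact orders zero.
\end{enumerate}
On each geometric fibre we require that:
\begin{enumerate}
\item[(a)] $E\otimes A$ is globally generated;
\item[(b)] no nonzero element of $H^0(P,E\otimes A)=H^0(\oC,\oL\otimes A)$ vanishes at every point of $\oC$;
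\item[(c)] the induced map $P\to V$ is stable.
\end{enumerate}
\end{definition}

To make sense of (c), note that by (a) the bundle $E\otimes A$ has no $H^1$ and has $r$ independent sections. A basis of these, together with $N\otimes A$ and $F$, defines the map to $V$. Condition (a) also exhibits $E$ as a quotient of $(A^{-1})^{\oplus r}$. By \eqref{eq:push}, on every fibre
\begin{equation}\label{eq:vanishing}
H^1(\oC,\oL)=H^1(P,E)=0.
\end{equation}

\begin{lemma}\label{lem:N}
Models are represented by a logarithmically smooth stack $\mathfrak N=[U/\GL_r]$, where $U$ is open in a stack of genus zero logarithmic stable maps to $V$, taken modulo permutations of the $w_j$.
\end{lemma}

\begin{proof}
The group $H^2(V)$ is generated by $c_1(\mathcal E)$, $c_1(\mathcal N)$ and the boundary divisors. So the degrees and contact orders in Definition~\ref{def:model} determine a curve class. In the corresponding stack of maps, let $U$ be the locus where no nontrivial linear combination of the $r$ tautological sections of $\mathcal E$ vanishes at every point of $\oC$.

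This locus is open. Indeed, $\oC$ is flat over the base, so the pairs consisting of a map and such a combination form a closed subset of the product of the base with $\PP^{r-1}$. On $U$ the tautological sections are independent, and so form a basis of the sections of the pullback of $\mathcal E$. Twisting by $A^{-1}$ identifies $U$ with the stack of models with a basis of $\pi_\star(E\otimes A)$. Now apply Theorem~\ref{thm:rational}.
\end{proof}

\subsection{Relative geometry: the nodal curve}
The discriminant $b$ of $\oC\to P$ is a monomial. It therefore defines a piecewise linear function $\bar b$ on the dual graph of each fibre, with values in $\overline M_S$. Call a model \textbf{even} if all vertex values of $\bar b$ are divisible by two. Even models are represented by a root stack of $\mathfrak N$: locally one adjoins the halves of these finitely many values to the lattice of a chart. Over this root stack, let $C$ be the normalisation of the total space of $\oC$.

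\begin{lemma}\label{lem:nodal}
The curve $C$ is a family of nodal curves of genus $g$. The map $C\to P$ is \'etale along each $p_i$.
\end{lemma}

\begin{proof}
The total space of $P$ is logarithmically smooth, and so normal. \'Etale locally on $P$, evenness lets us write $b=\tau^2x^k$ with $\tau$ a monomial from the base. At a smooth point other than a $w_j$ we have $k=0$. At $w_j$ we have $k=1$, and $x$ is an equation of $w_j$. At a node $xx'=t$, the integer $k$ is the slope of $\bar b$.

If $k$ is even, the normalisation of $y^2=b$ is \'etale over $P$. At $w_j$ it is $y^2=x$, which is smooth over the base. Consider a node with $k$ odd. Then $k\bar t$ is a difference of two vertex values, so $\bar t$ is divisible by two, and we may assume $t=t_1^2$. The normalisation is the node $yy'=t_1$, with $x=y^2$ and $x'=y'^2$. Thus $C$ is a nodal family. Over the dense interior its fibres are double covers of $\PP^1$ branched at the $2g+2$ points $w_j$, so all fibres are connected of genus $g$.
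\end{proof}

Over the interior $C=\oC$. If $\alpha_i>0$, the point $x_i=h(p_i)$ lies on this curve. It is a section of the \'etale double cover $C|_{p_i}$ over a dense open subset of a normal stack, so it extends to the boundary. If $\alpha_i=0$, we add to the data a choice of point $x_i\in C$ over $p_i$, which amounts to an \'etale double cover of the moduli stack.

Let $\mathfrak N'$ be the resulting stack of \textbf{pointed even models}. It is logarithmically smooth, and $\mathfrak N'\to\mathfrak N$ is proper and of Deligne--Mumford type.

\subsection{Relative geometry: maps}
Give the total space of $N$ the logarithmic structure coming from $P$ and the zero section. Let $\mathfrak B\to\mathfrak N'$ parametrise logarithmic sections $s$ of $N$ with contact order zero at every marking.

\begin{lemma}\label{lem:B}
The morphism $\mathfrak B\to\mathfrak N'$ is affine, of finite type and logarithmically smooth.
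\end{lemma}

\begin{proof}
Work near a geometric point of a smooth chart $S$ of $\mathfrak N'$, with characteristic monoid $M$. The dual graph is a tree and $N$ has total degree zero. So there is a piecewise linear function $\gamma$, with values in $M^\gp$ and slope zero on the legs, such that $\OO(\gamma)$ has the multidegree of $N$. After shrinking $S$, fix an isomorphism $N\cong\OO(\gamma)$.

Over any $S'\to S$, a section of the required kind is now a section $\lambda$ of $M^\gp_{P_{S'}}$ such that $\bar\lambda$ has slope zero on the legs and $\bar\lambda+\gamma\geq0$. The function $\bar\lambda$ is balanced on a tree, hence constant, and so $\lambda$ is pulled back from $S'$. The remaining condition is that $\bar\lambda+\gamma(v)\geq0$ for each vertex $v$. Let $M'\subset M^\gp\oplus\Z\lambda$ be the saturation of the monoid generated by $M$ and the elements $\lambda+\gamma(v)$. The functor is represented by the base change of $\Spec\CC[M']\to\Spec\CC[M]$, which has the stated properties.
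\end{proof}

\begin{definition}\label{def:maps}
The stack $\tVZ=\tVZ_{g,\alpha}(\PP^m|H,d)$ parametrises pointed even models, together with a logarithmic section $s$ of $N$ as above and sections $f_1,\ldots,f_m$ of $E$, such that $s,f_1,\ldots,f_m$ generate $\oL$ on $\oC$. We write
\[
\bar f=[s:f_1:\cdots:f_m]\colon\oC\to\PP^m.
\]
\end{definition}

\begin{prop}\label{prop:logsmooth}
The stack $\tVZ$ is logarithmically smooth, with interior $\Hg$. It has the form $[Z/\GL_r]$ for a separated Deligne--Mumford stack $Z$ of finite type. The universal diagram $C\to\oC\to\PP^m$ has the properties in Theorem~\ref{thmA}(2), and induces a morphism $q\colon\tVZ\to\MLog_{g,\alpha}(\PP^m|H,d)$ extending the inclusion of $\Hg$.
\end{prop}

\begin{proof}
By \eqref{eq:vanishing}, $\pi_\star E$ is a vector bundle whose formation commutes with base change. The stack $\tVZ$ is open in the total space of $(\pi_\star E)^{\oplus m}$ over $\mathfrak B$. Lemmas~\ref{lem:N} and~\ref{lem:B} give logarithmic smoothness, and the presentation with $Z=\tVZ\times_{\mathfrak N}U$.

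Over a base with trivial logarithmic structure, $P$ is smooth and $s$ trivialises $N$. The section $F$ misses $D_1$ and $D$, and satisfies $F^\star\Delta=\sum w_j$ and $F^\star\Lambda=\sum\alpha_ip_i$. So $\oC$ is a smooth hyperelliptic curve, and the zero divisor of $s$ on it is $\oC\cap h=\sum\alpha_ix_i$. The markings of $P$ are distinct, so we obtain a family in $\Hg$.

Conversely, given a family in $\Hg$, let $P$ be the hyperelliptic quotient and put $E=\phi_\star L$. This has degree $d-g-1$, and $C$ embeds in $\PP(E)$. The section $s$ of $E$ vanishes nowhere, and spans a line subbundle $N$. No fibre of $C\to P$ is the double point $2h$, so $C$ defines a section $F$ of $Q(E,N)$. Condition (a) holds because $H^1(E)=0$ on $\PP^1$, and (b) and (c) are automatic. The two constructions are mutually inverse.

The fibres of $\oC$ are Cartier divisors in $\PP^1$-bundles over nodal curves, so they are Gorenstein. They have genus $g$ by flatness, and the vanishing is \eqref{eq:vanishing}. By (L1) and (L2), the map $(C,x_1,\ldots,x_n)\to(\PP^m,H)$ is logarithmic, and so is its stabilisation. The latter defines $q$.
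\end{proof}

\section{Limits and properness}

\noindent Condition (b) forces the sections of $E\otimes A$ in a one-parameter family to form a lattice which depends only on the generic fibre. This reduces properness to (L3).

\begin{prop}\label{prop:proper}
The stack $\tVZ$ is proper and Deligne--Mumford.
\end{prop}

\begin{proof}
The presentation $[Z/\GL_r]$ shows that $\tVZ$ is of finite type with affine diagonal. It is enough to verify the valuative criteria for discrete valuation rings whose generic point lies in the dense open $\Hg$, and we may extend the ring \cite{Stacks}. The diagonal is then proper and affine, hence finite. In characteristic zero this makes the stack Deligne--Mumford.

Let $R$ be such a ring, with fraction field $K$ and uniformiser $t$. Let $f\colon C_K\to\PP^m$ be a $K$-point of $\Hg$, with quotient curve $P_K$. After extending $R$, the curve $P_K$ has a weighted stable limit $P^\flat$. This limit is unique, so for any model over $R$ extending $P_K$ the bundle $A$ is pulled back from this same $P^\flat$. Put $W=H^0(C_K,f^\star\OO(1)\otimes A)$, a vector space of dimension $r$ over $K$.

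\smallskip\noindent\textbf{Uniqueness.}
Take two extensions over $R$, indexed by $k=1,2$. Let $\mathcal C$ be the closure of $C_K$ in $\oC_1\times_R\oC_2$. It is flat over $R$ and surjects onto both factors. The map $f$ extends to $\mathcal C$, and both $\oL_k$ pull back to $L=f^\star\OO(1)$. Hence we have lattices
\[
\Gamma_k=H^0(\oC_k,\oL_k\otimes A)\subseteq\Gamma=H^0(\mathcal C,L\otimes A)\subset W.
\]
If $\Gamma_k\neq\Gamma$, there is an element of $\Gamma_k\setminus t\Gamma_k$ lying in $t\Gamma$. It vanishes at every point of the special fibre of $\mathcal C$, and so at every point of the special fibre of $\oC_k$. This contradicts (b). Therefore $\Gamma_1=\Gamma_2$. A common basis lifts the two extensions to $R$-points of $Z$ which are isomorphic over $K$. Since $Z$ is separated, the isomorphism extends over $R$.

\smallskip\noindent\textbf{Existence.}
After extending $R$, choose a nodal family $\mathcal C$ with generic fibre $C_K$ which maps to both $\PP^m$ and $P^\flat$. Put $L=f^\star\OO(1)$, and choose a basis $\xi_1,\ldots,\xi_r$ of $\Gamma=H^0(\mathcal C,L\otimes A)$. This basis has two properties, both preserved by further extension of $R$.
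\begin{enumerate}
\item[(i)] The $\xi_i$ generate $L\otimes A$, because $L$ and $A$ are globally generated.
\item[(ii)] No nontrivial combination of the $\xi_i$ vanishes at every point of the geometric special fibre. Indeed, $\Gamma/t\Gamma$ injects into the sections on the special fibre, which is geometrically reduced.
\end{enumerate}

The basis defines a map $P_K\to V$. By (L3) it extends, after enlarging $R$, to a logarithmic stable map $P\to V$. Let $E\otimes A$ and $N\otimes A$ be the pullbacks of $\mathcal E$ and $\mathcal N$, and form $\oC$ and $\oL$. The $\xi_i$ extend to the tautological sections of $E\otimes A$, and these generate $\oL\otimes A$.

Let $\mathcal C'$ be the closure of $C_K$ in $\mathcal C\times_R\oC$. It is integral and surjects onto both factors. By (i), the pullbacks of $L\otimes A$ and $\oL\otimes A$ to $\mathcal C'$ are both generated by the $\xi_i$. Their identification over $K$ therefore extends over $\mathcal C'$, and so does that of $L$ and $\oL$. Now (ii) shows that the limit lies in $U$. We have obtained a model over $R$ with $H^0(P,E\otimes A)=\Gamma$. After a further extension it lifts to $\mathfrak N'$.

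It remains to extend the sections. Let $\xi\in H^0(\mathcal C,L)$, regarded as a rational section of $E$. For every $a\in H^0(P^\flat,A)$ the product $\xi a$ lies in $\Gamma$, so it is a regular section of $E\otimes A$. These $a$ generate $A$, so $\xi$ is regular. Thus $s,f_1,\ldots,f_m$ extend to sections of $E$. They generate $\oL$, since they do so after pullback to $\mathcal C'$. On the generic fibre $s$ is a nowhere vanishing section of $N$. So it is a section of $N$ everywhere, and by (L1) it is logarithmic with contact orders zero. This is the required $R$-point of $\tVZ$.
\end{proof}

\section{Comparison with stable maps}

\noindent So far we have compactified $\Hg$. We now show that, over the rest of $\Hc$, the construction does nothing more than extract roots.

\subsection{Collisions of markings}

\begin{lemma}\label{lem:collision}
Every closed point of $\Hc$ has a connected \'etale neighbourhood $T$ with the following properties.
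\begin{enumerate}
\item The preimage $T^{\mathrm{gen}}$ of $\Hg$ is $\{\epsilon_1\cdots\epsilon_k\neq0\}$, where the $\epsilon_l$ are part of a system of coordinates.
\item For some $\nu\geq1$, the rational map to $\tVZ$ from $T'=T[\epsilon_1^{1/\nu},\ldots,\epsilon_k^{1/\nu}]$ extends to a morphism.
\end{enumerate}
\end{lemma}

\begin{proof}
We shrink $T$ freely. Let $\phi\colon C_T\to\PP^1\times T$ be the double cover, and put $E=\phi_\star L$. Since $H^1(E)=0$ on fibres, $E(p_1)$ is globally generated. A basis of its sections gives a morphism from $\PP^1\times T$ to the Grassmannian of rank two quotients of $\CC^r$. As in Proposition~\ref{prop:logsmooth}, the curve $C_T\subset\PP(E)$ and the section $s$ lift this morphism to $V$, except possibly where two of the sections $p_i,w_j$ meet.

The $x_i$ are distinct, and so are the $w_j$. So each collision in the central fibre involves exactly two sections. For a suitable affine coordinate $x$ and function $\epsilon$ on $T$, it has one of the following forms, \'etale locally on $\PP^1\times T$ and in a suitable trivialisation of $L$.
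\begin{enumerate}
\item[(I)] \emph{Conjugate markings.} The cover splits, $p_i=\{x=0\}$, $p_j=\{x=\epsilon\}$, and on the two sheets
\[
s=\big(x^{\alpha_i},(x-\epsilon)^{\alpha_j}\big).
\]
\item[(II)] \emph{A Weierstrass marking.} The cover is $y^2=x$, with $w_j=\{x=0\}$, $x_i=\{y=\epsilon\}$, $p_i=\{x=\epsilon^2\}$, and
\[
s=(y-\epsilon)^{\alpha_i}.
\]
\end{enumerate}
Different collisions involve different marked points. These can be moved independently, since $T$ is smooth over $\mathcal H_{g,n}$. This proves (1), with one function $\epsilon_l$ for each collision.

The fibre of $V$ over the Grassmannian is $V_2$. Each normal form trivialises $E$. In this trivialisation, our lift to $V$ is the pullback along $(x,\epsilon)$ of a rational map $\Aaff^2\dashrightarrow V_2$ which is regular away from the origin. Regard its graph as a family of two-pointed maps $\PP^1\to\PP^1\times V_2$ over the punctured $\epsilon$-line. After a base change $\epsilon=\eta^\nu$ this family has a stable limit. Restricting to $x\neq\infty$, we obtain a modification of the $(x,\eta)$-plane, centred at the origin. It is a nodal family over the $\eta$-line, the two markings are disjoint smooth points, and the map to $V_2$ is regular and stable on the new components.

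Take a common $\nu$ for all collisions. Pull these modifications back to $\PP^1\times T'$, where their centres are disjoint. This produces a prestable curve $P\to T'$ with a stable map to $V$, and by (L1) and (L2) the map is logarithmic. The family $\PP^1\times T'$ is stable for our weights, so it equals $P^\flat$. Hence the bundle $E$ of the resulting data is the pullback of $\phi_\star L$, and $\oC$ is the pullback of $C_T$. On a fibre over $t\in T$, the sections of $E\otimes A$ are those of $L\otimes A$ on the smooth curve $C_t$, which is contained in $\oC$. So (b) holds, and we have a morphism $T'\to\mathfrak N$.

Doubling $\nu$ makes the model even, and the points $x_i$ extend because $T'$ is normal. The sections $s,f_1,\ldots,f_m$ pull back to $P$ and generate $\oL$. The section $s$ lies in $N$ because it does so generically, and it is logarithmic by (L1). This proves (2).
\end{proof}

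\subsection{Removing the roots}
Let $\overline{\mathcal H}$ be the closure of $\Hc$ in the space of logarithmic stable maps. It contains $\Hc$ as an open substack, and $q$ factors through it. The logarithmic tangent bundle of $\tVZ$ gives a morphism
\[
(q,\Tl)\colon\tVZ\to\overline{\mathcal H}\times B\GL_e.
\]

\begin{definition}
The stack $\VZ=\VZ_{g,\alpha}(\PP^m|H,d)$ is the relative coarse moduli space of this morphism \cite[Theorem~3.1]{AOV}. Its boundary is the image of the boundary of $\tVZ$.
\end{definition}

This is a toroidal coarsening in the sense of \cite{ATW}. Our stabilisers need not be abelian, so we include the argument.

\begin{lemma}\label{lem:coarse}
The stack $\VZ$ is proper, Deligne--Mumford and logarithmically smooth, and $\tVZ\to\VZ$ is a root stack.
\end{lemma}

\begin{proof}
Let $z$ be a closed point of $\tVZ$, with stabiliser $I$. Let $I_0$ be the kernel of $I\to\operatorname{Aut}(q(z))\times\GL(\Tl_z)$. \'Etale locally on the coarse space of $\tVZ$ we have
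\[
\tVZ=[B/I],\qquad\VZ=[(B/I_0)/(I/I_0)]
\]
for an affine scheme $B$; see \cite[\S2]{ATW}. So $\VZ$ is Deligne--Mumford and proper over this coarse space, which is proper.

Let $M$ be the characteristic monoid at $z$. The space $\Tl_z$ is an extension of the tangent space of the stratum through $z$ by $\Hom(M^\gp,\CC)$. Therefore $I_0$ acts trivially on $M$ and on the tangent space of the stratum. By averaging, choose $I_0$-invariant functions $t_1,\ldots,t_c$ which are coordinates on the stratum. Let $\mathfrak m$ be the maximal ideal of $\widehat\OO_{B,z}$. The group $\Hom(M^\gp,1+\mathfrak m)$ is uniquely divisible, so its first $I_0$-cohomology vanishes. We may therefore choose the chart $M\to\widehat\OO_{B,z}$ so that $I_0$ acts on each monomial by a character.

Thus $\widehat\OO_{B,z}=\CC[[M]][[t_1,\ldots,t_c]]$, with $I_0$ acting through the torus of $M$. The action is faithful, because $q$ is an immersion on the interior. The ring of invariants is $\CC[[M_0]][[t_1,\ldots,t_c]]$, where $M_0$ is the intersection of $M$ with a sublattice of finite index. The image of the boundary is the toric boundary. The remaining claims follow.
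\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
In view of Propositions~\ref{prop:logsmooth} and~\ref{prop:proper} and Lemma~\ref{lem:coarse}, it remains to show that $\VZ\to\overline{\mathcal H}$ is an isomorphism over $\Hc$. Take $T$ and $T'$ as in Lemma~\ref{lem:collision}, and put $\mathcal X=\tVZ\times_{\overline{\mathcal H}}T$. This is proper over $T$, and its interior is $T^{\mathrm{gen}}$.

The two maps from $T'$ to $\overline{\mathcal H}$ agree on a dense open subset. As $T'$ is normal and $\overline{\mathcal H}$ has finite diagonal, they agree everywhere. We obtain a morphism $T'\to\mathcal X$ over $T$. It is proper with dense image, so it is surjective. Hence $\mathcal X\to T$ has finite fibres. The coarse space of $\mathcal X$ is then integral, finite and birational over the smooth scheme $T$, and so equals $T$.

Give $T$ the logarithmic structure of $\{\epsilon_1\cdots\epsilon_k=0\}$. By (L1) the maps $T'\to\mathcal X\to T$ are logarithmic, and their composite is logarithmically \'etale. So the map from $\Tl_{\mathcal X}$ to the pullback of $\Tl_T$ is surjective. Both bundles have rank $e$, so it is an isomorphism. Consequently $\mathcal X\to T\times B\GL_e$ is the coarse moduli map $\mathcal X\to T$ followed by a representable morphism. Its relative coarse space, which is $\VZ\times_{\overline{\mathcal H}}T$, is therefore $T$.
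\end{proof}

\begin{remark}
The logarithmic boundary of $\VZ$ includes the divisors of $\Hc$ where a marking is a Weierstrass point or two markings are conjugate, as it does in \cite{BC}. A version with expanded targets, as in \cite{BNR}, is obtained by logarithmic pullback to Kim's space \cite{Kim}. This preserves properness and logarithmic smoothness, and changes nothing over $\Hc$.
\end{remark}

\section{Rubber variants and very ample pairs}

\subsection{Rubber targets}
In this subsection let $\alpha\in\Z^n$ have entries of either sign, with sum $d\geq g+1$. Let $\mathcal H^{\leftrightarrow}$ be the stack of maps $f\colon C\to H\cong\PP^{m-1}$ from smooth pointed hyperelliptic curves such that $f^\star\OO(1)$ is nonspecial and, locally on the base, isomorphic to $\OO(\sum\alpha_ix_i)$. These are the nonspecial rubber maps to $\PP(\OO_H\oplus\OO_H(1))$ with contact orders $\alpha$.

\begin{thm}\label{thm:rubber}
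If $\mathcal H^{\leftrightarrow}$ is non-empty, it is a dense open substack of a proper, logarithmically smooth Deligne--Mumford stack of dimension $e-1$, which maps to $\overline{\mathcal M}_{g,n}(H,d)$.
\end{thm}

\begin{proof}
The stack $\mathcal H^{\leftrightarrow}$ is locally closed in $\overline{\mathcal M}_{g,n}(H,d)$. It is also open in the projectivisation of the vector bundle of \S\ref{ss:smooth}. We make three changes to the construction.
\begin{enumerate}
\item In Definition~\ref{def:model}, the contact order at $p_i$ is $|\alpha_i|$, and $N$ has degree $\sum_{\alpha_i<0}\alpha_i$.
\item If $\alpha_i<0$, the point $x_i$ is the conjugate of $h(p_i)$.
\item In Definition~\ref{def:maps}, the section $s$ is omitted.
\end{enumerate}
Over the interior, the map $\phi^\star N\to\oL$ vanishes on $\sum|\alpha_i|\,h(p_i)$. It follows that $\oL\cong\OO(\sum\alpha_ix_i)$ locally on the base, and that $N$ is the line spanned by the canonical rational section. So the interior is the locus in $\mathcal H^{\leftrightarrow}$ with no Weierstrass or conjugate markings.

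Theorem~\ref{thm:rational} allows all contact orders, so the stack is logarithmically smooth. The proof of Proposition~\ref{prop:proper} applies with the statements about $s$ deleted. In Lemma~\ref{lem:collision} the normal forms describe the canonical rational section, and negative exponents do not affect the argument. The rest of the proof of Theorem~\ref{thmA} is unchanged, with $\overline{\mathcal H}$ the closure in $\overline{\mathcal M}_{g,n}(H,d)$.
\end{proof}

\subsection{Very ample pairs}
We return to $\alpha\in\Z^n_{\geq0}$, and take $(X,Y)$ and $\beta$ as in Theorem~\ref{thmB}. Define $\tVZ_{g,\alpha}(X|Y,\beta)$ to be the stack over $\mathfrak B$ of maps $\bar f\colon\oC\to X$ of class $\beta$, with an isomorphism $\bar f^\star\OO(Y)\cong\oL$ carrying the equation of $Y$ to $s$. For $(\PP^m,H)$ this recovers Definition~\ref{def:maps}. Write $\bar\pi$ for the projection of $\oC$ to the base.

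\begin{proof}[Proof of Theorem~\ref{thmB}]
Choose an embedding $X\subseteq\PP^m$ with $Y=X\cap H$. It makes our stack a closed substack of $\tVZ_{g,\alpha}(\PP^m|H,d)$, so it is proper and Deligne--Mumford.

The divisor $Y$ defines a smooth morphism $X\to[\Aaff^1/\mathbb G_{\mathrm m}]$, with relative tangent bundle $T_X(-\log Y)$. The pair $(\oL,s)$ defines a morphism from $\oC$ to the same stack. Our moduli space consists of the sections of class $\beta$ of the smooth morphism
\[
\oC\times_{[\Aaff^1/\mathbb G_{\mathrm m}]}X\to\oC.
\]
Since $\oC$ is a flat projective family of Gorenstein curves, the construction of \cite[\S\S6--7]{BF} gives a perfect obstruction theory over $\mathfrak B$, dual to $R\bar\pi_\star\bar f^\star T_X(-\log Y)$. The dense interior of $\mathfrak B$ is open in $\mathcal H_{g,n}$, so $\mathfrak B$ has pure dimension $2g-1+n$. We obtain a virtual class, which does not depend on the embedding. Its dimension is given by Riemann--Roch.

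For $a\geq1$, the bundle $\oL^{\otimes a}$ is a quotient of a sum of copies of $\oL$. By \eqref{eq:vanishing} it has no $H^1$, so $\bar\pi_\star\oL^{\otimes a}$ is a vector bundle. The equation of $X'$ gives a section of this bundle. Its zero locus is the union of the moduli spaces for $(X',Y')$, where $Y'=X'\cap Y$, over the classes $\beta'$ mapping to $\beta$. The exact sequence
\[
0\to T_{X'}(-\log Y')\to T_X(-\log Y)|_{X'}\to\OO_{X'}(aY)\to0
\]
makes the obstruction theories compatible. Functoriality of virtual classes \cite{KKP} then gives
\[
\sum_{\beta'\mapsto\beta}i_\star\big[\tVZ_{g,\alpha}(X'|Y',\beta')\big]^{\mathrm{virt}}
=\mathrm c_{\mathrm{top}}\big(\bar\pi_\star\oL^{\otimes a}\big)\cap\big[\tVZ_{g,\alpha}(X|Y,\beta)\big]^{\mathrm{virt}},
\]
where $i$ is the inclusion.
\end{proof}

Integrating evaluation and cotangent classes of the stabilised map against this virtual class defines the reduced relative invariants of $(X,Y)$ in genus two, and their hyperelliptic analogues in higher genus.

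\section{Beyond hyperelliptic curves}\label{sec:sharp}

\noindent The canonical series of a non-hyperelliptic curve is birational. It can therefore appear in the \emph{image} of a limit, where no change of source curve removes it.

\begin{lemma}\label{lem:special}
Let $\mathcal C$ be a smooth proper curve over $R=\CC[[t]]$, with special fibre $C_0$, and let $f\colon\mathcal C_K\to\PP^m$ be a map on the generic fibre. Let $f_0\colon C_0\to\PP^m$ be the map obtained by extending $f$ to the generic point of $C_0$. If $f_0$ is birational onto its image and $H^1(C_0,f_0^\star\OO(1))\neq0$, then $f$ has no unobstructed limit.
\end{lemma}

\begin{proof}
Take any flat proper model to which $f$ extends, and let $\oC_0$ be its geometric special fibre. The curve $f_0(C_0)$ lies in the closure of the image of the generic fibre. By properness, some component of $\oC_0$ maps onto it. Let $B$ be the normalisation of that component with its reduced structure. Since $f_0$ is birational, $B$ is a finite cover of $C_0$.

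By hypothesis $\omega_{C_0}(-1)$ has a nonzero section. It pulls back to a nonzero section of $\omega_B(-1)$, so $H^1(B,\OO(1))\neq0$. The map from $\OO_{\oC_0}$ to the pushforward of $\OO_B$ has cokernel of finite length. Hence $H^1(\oC_0,\OO(1))$ surjects onto $H^1(B,\OO(1))$, and is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
(1) Since $d>2g-2$, the stack $\Mc$ is open in the vector bundle over $\mathcal M_{g,n}$ with fibre $H^0(L)^{\oplus m}$. It is non-empty by \S\ref{ss:smooth}, and so dense.

Choose integers $0\leq a_i\leq\alpha_i$ with $\sum a_i=2g-2$. For $g\geq3$, every stratum of holomorphic differentials contains a non-hyperelliptic curve \cite[\S2]{KZ}. So there is a non-hyperelliptic pointed curve $C_0$ with $\omega_{C_0}\cong\OO(\sum a_ix_i)$. The rational functions in $H^0(\OO(\sum a_ix_i))\subseteq H^0(L)$ generate the function field of $C_0$. By the primitive element theorem, two general such functions $f_1,f_2$ already generate it. The map
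\[
f_0=[1:f_1:f_2:0:\cdots:0]
\]
is then birational onto its image. Moreover $f_0^\star\OO(1)$ is a subsheaf of $\omega_{C_0}$, so it has nonzero $H^1$.

The tuple $(f_1,f_2,0,\ldots,0)$ is a point of our vector bundle. Choose a $\CC[[t]]$-point of the bundle centred there, with generic point in the given dense open substack of $\Mc$. Lemma~\ref{lem:special} applies to it.

(2) Let $(C,x_1,\ldots,x_n)$ be non-hyperelliptic. Since $d\geq3g-2$, there is a nonzero section $\tau$ of $L\otimes\omega_C^{-1}$, and a section $\xi$ of $L$ vanishing at none of the $x_i$. Choose differentials $\omega_1,\omega_2,\omega_3$ mapping $C$ birationally onto a plane curve. Then
\[
[\,ts:\tau\omega_1+t\xi:\tau\omega_2:\tau\omega_3:0:\cdots:0\,]
\]
is a $\CC((t))$-point of $\Mc$ with constant source. Its map $f_0$ is $[0:\omega_1:\omega_2:\omega_3:0:\cdots:0]$, so Lemma~\ref{lem:special} applies again.
\end{proof}

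\end{document}
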